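\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thms}{Theorem}
\renewcommand{\thethms}{\Alph{thms}}
\newtheorem*{cnd}{Condition (A)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\db}{\bar\partial_b}
\newcommand{\dbs}{\bar\partial_b^{\,*}}
\newcommand{\boxb}{\square_b}
\newcommand{\hd}{\hat\partial}
\newcommand{\hds}{\hat\partial^*}
\newcommand{\hb}{\hat\square}
\newcommand{\dO}{\partial\Omega}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rng}{Range}
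\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Closed range on noncharacteristic domains]{Closed range and sharp regularity for the $\bar\partial_b$-Neumann problem on noncharacteristic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32W10, 32V05, 35H20}

\begin{abstract}
We determine when the Kohn Laplacian has closed range on a noncharacteristic domain in a strictly pseudoconvex manifold $M^{2n+1}$, $n\ge3$, whose defining function depends on one CR function $w$. On $(p,q)$-forms with $1\le q\le n-2$, this happens exactly when the Kohn--Rossi cohomology of the level sets of $w$ has locally constant dimension along the boundary. There is a similar criterion for $q=0$, and the range is never closed for $q\ge n-1$. The criterion holds generically, but it can fail. Whenever it holds, we prove sharp Folland--Stein estimates for the Neumann operator and the harmonic projection, with an arbitrary contact form. We also compute the essential spectrum for $1\le q\le n-2$.
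\end{abstract}

\maketitle

\section{Introduction}

This paper concerns existence and boundary regularity for the $\db$-Neumann problem. Throughout, $(M,\eta)$ is a strictly pseudoconvex pseudohermitian manifold of dimension $2n+1$ with $n\ge3$, and $\Omega\subset M$ is a connected precompact open set with nonempty smooth boundary. We make one standing assumption.

\begin{cnd}
The boundary $\dO$ is noncharacteristic. Near $\dO$ there is a smooth CR function $w$ such that $\Omega$ has a defining function of the form $\varrho=r\circ w$, with $r$ smooth.
\end{cnd}

The set $\Gamma=w(\dO)$ is then a finite union of smooth closed curves. For $\zeta$ near $\Gamma$, the leaves $X_\zeta=\{w=\zeta\}$ are compact strictly pseudoconvex manifolds of dimension $2n-1$.

Domains defined by a CR function arose in Kuranishi's work on local embedding \cite{K}, where a weighted form of the problem was solved. Shaw \cite{S} proved unweighted $L^2$ existence in the embedded case with $r$ convex. Diaz \cite{D} obtained Sobolev estimates for a related boundary problem under curvature conditions. Sharp estimates in the Folland--Stein spaces $S^k$ are due to Hladky, first for foliations by copies of one normal CR manifold \cite{H1}, and then in \cite{H2}, the closest predecessor of this paper.

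The main theorem of \cite{H2} asserts the estimate $\|u\|_{k;2}\lesssim\|\boxb u\|_k$ for $(0,q)$-forms $u\perp\Ker\boxb$. The norm on the left is recalled in Definition~\ref{D:k2}. Besides (A), with $w$ globally defined, that theorem has three hypotheses:
\begin{itemize}
\item $1\le q\le n-2$;
\item $|\db\bar w|$ is constant on each leaf near $\dO$, which is a normalization of $\eta$ called (A2) in \cite{H2};
\item $\boxb$ is known in advance to have closed range.
\end{itemize}
The last hypothesis is verified there when the boundary leaves have no cohomology in degree $q$. We know of no later improvement of these results.

One would like to delete all three hypotheses. We shall see that the second can be deleted, that the first can be widened to $0\le q\le n-2$ and no further, and that the third is equivalent to a condition on the leaves which is generic but not automatic.

Fix $0\le p\le n+1$. Let $\hd$ be the tangential Cauchy--Riemann operator of $X_\zeta$, with coefficients in the restriction of $\Lambda^{p,0}M$, and let $\hb_\zeta$ be its Laplacian. For $1\le q\le n-2$ let $h^q(\zeta)$ be the dimension of its cohomology in degree $q$. When $p=0$ this is the Kohn--Rossi number $h^{0,q}(X_\zeta)$. For $0\le q\le n-2$ let $\lambda_q(\zeta)$ be the least positive eigenvalue of $\hds\hd$ in degree $q$.

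\begin{thms}\label{A}
Assume (A), and let $\boxb$ act on $L^2_{(p,q)}(\Omega)$.
\begin{enumerate}
\item[(a)] For $1\le q\le n-2$, its range is closed if and only if $h^q$ is locally constant on $\Gamma$.
\item[(b)] For $q=0$, its range is closed if and only if $\inf_\Gamma\lambda_0>0$.
\item[(c)] For $q=n-1$ and $q=n$, its range is never closed.
\end{enumerate}
The conditions in (a) and (b) hold for the domains $\{\varrho<t\}$ for all sufficiently small $t\ne0$.
\end{thms}

When the range is closed, write $\cH$ for the orthogonal projection onto $\Ker\boxb$ and $N$ for the Neumann operator. Thus $\boxb Nf=f-\cH f$ and $\cH Nf=0$.

\begin{thms}\label{B}
Assume (A), let $0\le q\le n-2$, and suppose that the condition in Theorem~\ref{A} holds. Then for every contact form $\eta$ and every $k\ge0$,
\[ \|Nf\|_{k;2}+\|\cH f\|_k\lesssim\|f\|_k ,\qquad f\in S^k. \]
In particular $N$ and $\cH$ preserve $C^\infty(\overline\Omega)$, and
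\[ \boxb\colon S^{k;2}\cap\dom\boxb\cap(\Ker\boxb)^\perp\longrightarrow S^k\cap(\Ker\boxb)^\perp \]
is an isomorphism.
\end{thms}

For $k=0$ this isomorphism forces the range to be closed. Theorems \ref{A} and \ref{B} therefore list all the cases, under (A), in which the conclusion of the main theorem of \cite{H2} is true. For $p=q=0$, the operator $\cH$ is the Szeg\H o projection of $\Omega$. For $q\ge1$, the operator $\dbs N$, which gives the least-norm solution of the $\db$ equation, also preserves every $S^k$.

The next result needs no assumption on the leaves.

\begin{thms}\label{C}
Assume (A) and let $1\le q\le n-2$. On $(p,q)$-forms,
\[ \spec_{\rm ess}\boxb=\bigcup_{\zeta\in\Gamma}\spec\hb_\zeta . \]
In particular, $\boxb$ is Fredholm if and only if $h^q=0$ on $\Gamma$. If $z\in\mathbb C$ is not in this set, $u\in\dom\boxb$ and $(\boxb-z)u\in S^k$, then $u\in S^{k;2}$.
\end{thms}

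So the sufficient condition for the Fredholm property found in \cite{H2} is also necessary. For the $\bar\partial$-Neumann problem on products, spectra were computed in \cite{C,Bg}. Finally, both alternatives in Theorem~\ref{A} occur.

\begin{thms}\label{D}
Let $n\ge3$ and $p=0$. There are a strictly pseudoconvex $M^{2n+1}$ and a proper CR map $w$ of $M$ onto a disc $\Delta$ about $0$ with the following properties. For every smoothly bounded domain $D\Subset\Delta$, the domain $w^{-1}(D)$ satisfies (A). If $0\in\partial D$, then $\boxb$ has closed range in no degree. If $0\notin\partial D$, then in each degree $1\le q\le n-2$ it has closed range and infinite dimensional kernel.
\end{thms}

From \cite{H1,H2} we take the splitting of $\boxb$ along the foliation, the spaces $S^{k;2}$, and the idea that a transverse derivative of the solution solves a Dirichlet problem. We use none of the estimates of those papers; see Remark~\ref{R}. The main new points are a treatment of the leafwise harmonic part of a solution, a closed range argument that uses only a leafwise solution operator, and the discreteness of the jumps of $h^q$. The last is an analogue of Grauert's semicontinuity theorem, and our proof is modelled on Berndtsson's curvature computation \cite{B}. Constancy of $h^1$ in a CR family appears as a hypothesis, for a different purpose, in \cite{HLY}. Theorem~\ref{A}(c) is a form of Lewy's nonsolvability phenomenon.

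We do not treat characteristic boundary points or $n=2$. Nor do we decide whether an estimate with loss of derivatives survives when the range is not closed.

\section{Basic definitions}

Vector fields with values in the complexification of $HM=\ker\eta$ are called horizontal. The boundary is noncharacteristic if $d\varrho|_{HM}$ is nonzero at each of its points. Norms come from the Levi metric and the volume form $\eta\wedge(d\eta)^n$. We regard $(p,q)$-forms as $(0,q)$-forms with values in the CR bundle $\Lambda^{p,0}M=\Lambda^p(T^{0,1}M)^\perp$, and call $q$ the degree.

On $L^2(\Omega)$, the operator $\db$ has its maximal domain, $\dbs$ is its Hilbert space adjoint, and $\boxb=\db\dbs+\dbs\db$ has its natural domain. We write $Q(u)=\|\db u\|^2+\|\dbs u\|^2$. Recall that $\boxb$ has closed range in degree $q$ if and only if the operators $\db$ into and out of degree $q$ both have closed range.

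Fix a connection on each bundle and write $X$ for $\nabla_X$. Let $\cS_j$ consist of the sums of products of at most $j$ horizontal fields, with smooth matrix coefficients. Inside a formula, such a symbol stands for some member of the class. The space $S^k$, with norm $\|\cdot\|_k$, consists of the $u$ with $\cS_ku\subset L^2$ in the sense of distributions. The closure of $C_c^\infty$ in $S^1$ is $S^1_0$, and its dual is $S^{-1}$. The usual Sobolev spaces are $H^k$ and $H^1_0$.

\begin{thm}[Kohn, Folland--Stein; see \cite{FS,CS}]\label{T:FS}
On a strictly pseudoconvex manifold of dimension $2m+1$, in degrees $1\le q\le m-1$, the following hold.
\begin{enumerate}
\item[(a)] $\|u\|_1^2\lesssim Q(u)+\|u\|^2$ for forms supported in a fixed compact set.
\item[(b)] If $u\in L^2_{\rm loc}$ and $(\boxb-z)u\in S^k_{\rm loc}$, then $u\in S^{k+2}_{\rm loc}$.
\item[(c)] If the manifold is compact, then $1+\boxb\colon S^{i+2}\to S^i$ is an isomorphism for every $i\in\mathbb Z$, the negative spaces being defined by duality.
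\end{enumerate}
\end{thm}

A coefficient bundle or a change of density alters $\boxb$ only by an element of $\cS_1$, and does not affect these statements.

\section{Decomposition of the Kohn Laplacian}

By (A), the map $dw\colon HM\to\mathbb C$ is onto near $\dO$. Let $V$ be its kernel, and let $Y$ be the $(1,0)$ field that is Levi orthogonal to $V$ and has $Yw=1$. Choose a real combination $\nu$ of $Y$ and $\bar Y$, with coefficients depending only on $w$, such that $\nu\varrho=1$. Its flow identifies a neighbourhood of $\dO$ with $(-\epsilon,\epsilon)\times\dO$. There $w$ is a proper submersion, and its fibres have horizontal bundle $V$.

We call $U=\{-\epsilon<\varrho<0\}$ the collar, and we decrease $\epsilon$ whenever convenient. The letter $\xi$ denotes a cutoff function of $\varrho$, with $0\le\xi\le1$, that equals $1$ near $\dO$ and vanishes near $\Omega\setminus U$.

Define $\Psi_j\subset\cS_j$ by using only sections of $V$. By strict pseudoconvexity, every field tangent to the leaves lies in $\Psi_2$. If $X$ is a section of $V$, then $[Y,X]$ annihilates $w$ and $\bar w$, and $\eta([Y,X])=-d\eta(Y,X)=0$. Hence
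\begin{equation}\label{E:comm}
[Y,\Psi_j]\subset\Psi_j,\qquad[\bar Y,\Psi_j]\subset\Psi_j .
\end{equation}
On the collar, let $S^{k,s}=\{u:\Psi_su\subset S^k\}$, with norm $\|\cdot\|_{k,s}$. By \eqref{E:comm}, $u\in S^{k,s}$ exactly when $\Psi_{k+s-j}Wu\subset L^2$ for all words $W$ of length $j\le k$ in $Y,\bar Y$. In particular $S^{k+1,s}\subset S^{k,s+1}$.

A \emph{leaf form} is a form annihilated by contraction with $\bar Y$. Put $\omega=\db\bar w$ and $g=|\omega|^2>0$. We allow $g$ to vary along the leaves. Every form on $U$ splits uniquely as
\[ u=a+\omega\wedge b,\qquad |u|^2=|a|^2+g|b|^2, \]
with leaf forms $a=u^\top$ and $b=u^\perp$. Define $L$ on leaf forms by $\db a=\hd a+\omega\wedge La$. Let $\hds$ and $L^*$ be the formal adjoints, and put
\[ \hb=\hd\hds+\hds\hd,\qquad P=\hb+LL^*g . \]
Then $\hd,\hds\in\Psi_1$, while $L=\bar Y+\Psi_0$ and $L^*=-Y+\Psi_0$.

\begin{lemma}
We have $\hd^2=0$ and $L\hd=\hd L$. For $u=a+\omega\wedge b$, in the sense of distributions,
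\begin{align}
\db u&=\hd a+\omega\wedge(La-\hd b),\label{E:db}\\
\dbs u&=\hds a+L^*gb-\omega\wedge g^{-1}\hds gb,\label{E:dbs}\\
(\boxb u)^\top&=\hb a+L^*gLa+\cS_1b,\label{E:top}\\
(\boxb u)^\perp&=Pb+\Psi_1b+\Psi_1a+\Psi_0La,\label{E:perp}\\
P(La)&=L(\boxb u)^\top+\Psi_2a+\cS_2b.\label{E:La}
\end{align}
\end{lemma}

\begin{proof}
Since $\db\omega=0$ we get \eqref{E:db}. The first two identities then express $\db^2=0$, and \eqref{E:dbs} is the adjoint of \eqref{E:db}. Composing the two formulas gives
\begin{align*}
(\boxb u)^\top&=\hb a+L^*gLa+[\hd,L^*g]b,\\
(\boxb u)^\perp&=LL^*gb+(\hd g^{-1}\hds g+g^{-1}\hds g\hd)b+(L\hds-g^{-1}\hds gL)a .
\end{align*}
With \eqref{E:comm}, these are \eqref{E:top} and \eqref{E:perp}. Applying $L$ to \eqref{E:top} gives \eqref{E:La}.
\end{proof}

\begin{defn}\label{D:k2}
Extend $\varrho$ to a global defining function. The space $S^{k;2}$ is given by the norm
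\[ \|u\|_{k;2}=\sum_{j=0}^2\|\varrho^ju\|_{k+j}+\|\xi u^\perp\|_{k+2}+\|L(\xi u^\top)\|_{k+1}+\|\xi u^\top\|_{k,2}. \]
\end{defn}

Under (A2) this is the space used in \cite{H2}. By \eqref{E:top} and \eqref{E:perp}, $\boxb$ maps $S^{k;2}$ continuously into $S^k$.

\section{Analysis on the foliation}

Disintegrate the volume form with respect to area in the $\zeta$-plane. This gives each leaf a smooth density, with inner product $(\cdot,\cdot)_\zeta$ and norm $|\cdot|_\zeta$. The operator $\hds$ is the adjoint of $\hd$ on each leaf for this density, and $\hb_\zeta$ means the restriction of $\hb$ to $X_\zeta$. Testing against functions of $w$ shows that
\begin{equation}\label{E:metric}
\partial_{\bar\zeta}(s,t)_\zeta=(Ls,t)_\zeta-(s,L^*t)_\zeta .
\end{equation}

We trivialize the fibration locally by lifting rays in the $\zeta$-plane with $Y$ and $\bar Y$. By \eqref{E:comm} this preserves $V$. It therefore identifies the Folland--Stein spaces $\hat S^i$ of nearby leaves, and $\hb_\zeta\colon\hat S^{i+2}\to\hat S^i$ depends smoothly on $\zeta$. In degrees $1\le q\le n-2$ the spectrum of $\hb_\zeta$ is discrete, and the eigenvalues, listed with multiplicity, are continuous in $\zeta$.

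\begin{defn}
A family $A=(A_\zeta)$ of operators on the leaves belongs to $\cO^m$ if two conditions hold. First, $A$ and $A^*$ preserve smoothness on the total space. Second, $A$ and all its iterated commutators with $Y,\bar Y$ are bounded from $\hat S^{i+m}$ to $\hat S^i$ for every $i\in\mathbb Z$, locally uniformly in $\zeta$.
\end{defn}

These operators act on distributions, and orders add under composition. We have $\Psi_m\subset\cO^m$, and commutation with $L$ or $L^*$ preserves $\cO^m$. Moving words in $Y,\bar Y$ across $A\in\cO^m$ shows that
\begin{equation}\label{E:map}
A\colon S^{k,s+m}\to S^{k,s}\qquad(s\ge0,\ s+m\ge0).
\end{equation}

\begin{lemma}\label{L:inv}
In degree $1\le q\le n-2$, let $\Pi=\chi(\hb)$ with $\chi\in C_c^\infty(\mathbb R)$. Then $\Pi\in\cO^m$ for every $m$. If $B=\hb-z+\Pi$ is injective on each leaf, then $B^{-1}\in\cO^{-2}$.
\end{lemma}

\begin{proof}
Near a given point choose a number above the support of $\chi$ that is not an eigenvalue. By the Riesz formula, the eigenforms below it span a smooth finite rank bundle of smooth forms. On this bundle $\Pi$ is $\chi$ of a smooth Hermitian matrix. So $\Pi$ has a smooth kernel depending smoothly on $\zeta$.

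By Theorem~\ref{T:FS}(c), $B_\zeta$ is a smooth family of isomorphisms $\hat S^{i+2}\to\hat S^i$ for all $i$. Now iterate the identity $[Y,B^{-1}]=-B^{-1}[Y,B]B^{-1}$ and its analogue for $\bar Y$.
\end{proof}

The letter $\Pi$ will always denote an operator of this form. The next lemma will let us handle the extreme degrees $0$ and $n-1$, where the leaves have infinite dimensional cohomology.

\begin{lemma}\label{L:curv}
For smooth leaf forms $s$ of degree $1\le j\le n-1$,
\[ ([L^*,L]s,s)_\zeta\ge-C\bigl(|\hd s|_\zeta^2+|\hds s|_\zeta^2+|s|_\zeta^2\bigr), \]
locally uniformly in $\zeta$. In degree $0$ the same inequality holds for $[L,L^*]$.
\end{lemma}

\begin{proof}
Let $\nabla'$ and $\nabla''$ be the $(1,0)$ and $(0,1)$ covariant derivatives along $V$. We have $[L^*,L]=-[Y,\bar Y]+\Psi_0$, and $[Y,\bar Y]$ is tangent to the leaves. For a local orthonormal $(1,0)$ frame $Z_\alpha$ of $V$,
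\[ \nabla''^*\nabla''-\nabla'^*\nabla'=-\sum_\alpha[Z_\alpha,\bar Z_\alpha]+\Psi_1 . \]
Evaluating $\eta$ on the brackets gives
\[ [L^*,L]=\kappa\,(\nabla''^*\nabla''-\nabla'^*\nabla')+\Psi_1,\qquad\kappa=|Y|^2/(n-1)>0. \]
Integration by parts bounds $|(\Psi_1s,s)_\zeta|$ by a multiple of $(|\nabla's|_\zeta+|s|_\zeta)|s|_\zeta$, and likewise with $\nabla''$. Thus the form of $[L^*,L]$ is at least $-C(|\nabla's|_\zeta^2+|s|_\zeta^2)$, and that of $[L,L^*]$ is at least $-C(|\nabla''s|_\zeta^2+|s|_\zeta^2)$.

For $1\le j\le n-2$, Theorem~\ref{T:FS}(a) controls $\nabla's$. In degree $n-1$, $\hds s$ controls $\nabla's$ pointwise up to terms of order zero. In degree $0$, $\hd s$ controls $\nabla''s$ in the same way.
\end{proof}

For $0\le q\le n-2$, let $\Sigma_q$ be the set of points near $\Gamma$ that have no neighbourhood on which $\lambda_q$ has a positive lower bound.

\begin{prop}\label{P:jump}
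The set $\Sigma_q$ has no accumulation points. If $\zeta_0\in\Sigma_q$, then $\lambda_q(\zeta)\to0$ as $\zeta\to\zeta_0$ with $\zeta\ne\zeta_0$.
\end{prop}

\begin{proof}
First let $1\le q\le n-2$, and fix any $\zeta_0$. Choose $\lambda>0$ below the positive spectrum of $\hb_{\zeta_0}$ in degree $q$. Over a small disc about $\zeta_0$, the spectral projection $\Pi$ for $[0,\lambda]$ defines a smooth finite rank bundle $\cE$, and $\hd$ vanishes on $\cE_{\zeta_0}$. We shall prove that the rank of $\hd|_\cE$ equals its maximum $l$ outside a discrete set.

This suffices. If $l=0$, then $\lambda_q\ge\lambda$ on the disc. If $l>0$, the rank is constant on a punctured neighbourhood of $\zeta_0$. There $\lambda_q$ is locally bounded below, and $\lambda_q(\zeta)\le\|\hd|_{\cE_\zeta}\|^2\to0$. We may thus assume $l>0$.

The operator $\Pi L$ is a Cauchy--Riemann operator on $\cE$. After shrinking the disc, $\cE$ therefore has a frame $e_i$ with $\Pi Le_i=0$. We take $l$ to be the maximal rank on this smaller disc. Put $s_i=\hd e_i$, and in degree $q+1$ define
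\[ \Pi'=1-\hd(\hb+\Pi)^{-1}(1-\Pi)\hds\in\cO^0 . \]
Then $\Pi'\hd=\hd\Pi$. Hence $\Pi's_i=s_i$ and $\Pi'Ls_i=\hd\Pi Le_i=0$. It follows that $Ls_i=As_i$, where $A=[L,\Pi']\in\cO^0$.

Set $D''=L-A$ and $D'=-L^*+A^*$. Then $D''s_i=0$, and \eqref{E:metric} becomes
\[ \partial_{\bar\zeta}(s,t)_\zeta=(D''s,t)_\zeta+(s,D't)_\zeta . \]
The leafwise operator $\Theta=[D'',D']$ equals $[L^*,L]$ modulo $\cO^0$. If $s\in\hd\cE_\zeta$, then $\hd s=0$ and $|\hds s|_\zeta^2\le\lambda|s|_\zeta^2$. So Lemma~\ref{L:curv} gives $(\Theta s,s)_\zeta\ge-C|s|_\zeta^2$ for these $s$.

Relabel so that $\sigma=s_1\wedge\dots\wedge s_l$ is not identically zero. Here the product is taken in the exterior power of the leafwise $L^2$ space, on which $D'$, $D''$ and $\Theta$ act as derivations. Then $D''\sigma=0$. Computing in an orthonormal basis of the span of $s_1,\dots,s_l$ gives $(\Theta\sigma,\sigma)\ge-lC|\sigma|^2$. Where $\sigma\ne0$,
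\[ \partial_\zeta\partial_{\bar\zeta}\log|\sigma|^2=\frac{(\Theta\sigma,\sigma)+|D'\sigma|^2}{|\sigma|^2}-\frac{|(D'\sigma,\sigma)|^2}{|\sigma|^4}\ge-lC . \]
Thus $\log|\sigma|^2+lC|\zeta|^2$ is subharmonic on the disc and is not identically $-\infty$. Its Lelong numbers are finite, so $\sigma$ vanishes nowhere to infinite order.

Let $\sigma(\zeta_1)=0$. In a local trivialization, $\sigma$ is a smooth function of $\zeta$ with values in the exterior power of $H^1$, and $D''-\partial_{\bar\zeta}$ is locally uniformly bounded from $H^1$ to $L^2$. Let $\sigma_m$ be the first nonzero homogeneous term, of degree $m$, in the Taylor series of $\sigma$ at $\zeta_1$. Since $D''\sigma=0$, we have $\partial_{\bar\zeta}\sigma=O(|\zeta-\zeta_1|^m)$, and so $\partial_{\bar\zeta}\sigma_m=0$. Therefore $\sigma_m$ is $(\zeta-\zeta_1)^m$ times a nonzero vector, and $\zeta_1$ is an isolated zero. This proves the claim about the rank.

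For $q=0$, note that $\lambda_0$ is also the least positive eigenvalue of $\hd\hds$ in degree $1$. Take $\cE$ in degree $1$ and repeat the argument with $\hd$ and $\hds$, with $L$ and $-L^*$, and with $\bar\zeta$ and $\zeta$ interchanged. The $s_i$ now have degree $0$ and $\Theta=[L,L^*]$ modulo $\cO^0$, so the last sentence of Lemma~\ref{L:curv} applies.
\end{proof}

\begin{cor}\label{C:jump}
For $0\le q\le n-2$, we have $\inf_\Gamma\lambda_q>0$ if and only if $\Gamma\cap\Sigma_q=\emptyset$. For $1\le q\le n-2$, the function $h^q$ is locally constant on $\Gamma$ if and only if $\Gamma$ misses $\Sigma_{q-1}\cup\Sigma_q$, and then it is locally constant near $\Gamma$.
\end{cor}

\begin{proof}
The first statement holds because $\Gamma$ is compact and has no isolated points. The least positive eigenvalue of $\hb$ in degree $q$ is $\min(\lambda_{q-1},\lambda_q)$. By continuity of eigenvalues, $h^q$ is locally constant off $\Sigma_{q-1}\cup\Sigma_q$. At a point of that set it is strictly larger than at all other nearby points.
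\end{proof}

\section{Transverse regularity and estimates}

From now on, assertions about the regularity of leaf forms refer to a sufficiently thin collar. We say that $v$ has \emph{zero boundary values} if $\xi v\in S^1_0$ for some cutoff $\xi$.

Trivialize all bundles along $\nu$, so that $\nu=\partial/\partial\varrho$. A \emph{tangential} operator is a pseudodifferential operator on $\dO$ that depends smoothly on $\varrho$. Commutation with $\nu$ or with a tangential vector field preserves the order of such operators, uniformly over bounded families. Hence bounded families of order $0$ are uniformly bounded on each $S^{k,s}$.

Let $\Delta_0$ be a connection Laplacian on $\dO$, and put
\[ R=(1+\Delta_0)^{1/4},\qquad J_\tau=e^{-\tau\Delta_0}\quad(0<\tau\le1). \]
The $J_\tau$ are Friedrichs mollifiers, and form a bounded family of order $0$. The tangential horizontal fields and their first brackets span the tangent spaces of the level sets of $\varrho$. The standard subelliptic estimate of order $\frac12$ and its dual therefore give
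\begin{equation}\label{E:half}
\|Rv\|\lesssim\|v\|_1,\qquad\|RF\|_{-1}\lesssim\|F\| .
\end{equation}
Together with the interior estimate, this also shows that $S^1(\Omega)\subset L^2(\Omega)$ is compact.

Call $\cP\in\cS_2$ \emph{coercive} if its coefficient of $\nu^2$ is a nowhere vanishing scalar and
\begin{equation}\label{E:coer}
\|v\|_1\lesssim\|\cP v\|_{-1}+\|v\|,\qquad v\in C_c^\infty(U).
\end{equation}
The inequality then extends to $S^1_0(U)$. We need two examples.

The operator $P$ is coercive on leaf forms of degree $0,\dots,n-2$. To see this, apply Theorem~\ref{T:FS}(a) to $\omega\wedge v$ and use \eqref{E:perp}.

The operator $P'=\sum V_i^*V_i+L^*L$ is also coercive, where the fields $V_i$ span $V$. Indeed $[Y,\bar Y]\in\Psi_2$, so integration by parts gives
\begin{equation}\label{E:P'}
\|v\|_1\lesssim\|Lv\|+\|v\|_{0,1},\qquad v\in S^1_0(U).
\end{equation}

Noncharacteristic subelliptic Dirichlet problems have been studied in \cite{KN,J,St}, and in this setting in \cite{H2}. We give a direct proof of the version we need.

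\begin{prop}\label{P:Dir}
Let $\cP$ be coercive, let $v$ have zero boundary values, and let $k\ge0$.
\begin{enumerate}
\item[(a)] If $\cP v\in S^k$, then $v\in S^{k+2}$, and $\Psi_1v$ has zero boundary values.
\item[(b)] If $\cP v\in S^{k,1}$, then $v\in S^{k+2,1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a field $T\in\Psi_2$ tangent to the leaves with $\eta(T)=1$. We write $Z$ for tangential horizontal fields and $X$ for arbitrary horizontal fields. After dividing by a function, we may assume
\[ \cP=-\nu^2+\sum A_iZ_iX_i+\cS_1 \]
with smooth matrices $A_i$. Then
\begin{equation}\label{E:Pcomm}
[\cP,Z]=\cS_1T+\cS_2,\qquad[\cP,T]=\cS_3,\qquad[\cP,K]=\sum X_iK_i+K_0 .
\end{equation}
In the last formula $K$ is $R$ or $J_\tau$, and the $K_i$ are tangential and of the same order as $K$, uniformly in $\tau$. Here we use that $K$ commutes with $\nu$ and has scalar principal symbol.

\emph{Step 1.} For smooth $v$ vanishing on $\dO$ and near the inner edge of $U$, we claim that
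\begin{equation}\label{E:ap}
\|v\|_{j+1}\lesssim\|\cP v\|_{j-1}+\|v\|,\qquad j\ge0 .
\end{equation}
The case $j=0$ is \eqref{E:coer}. Let $j\ge1$ and assume the earlier cases. We first show
\begin{equation}\label{E:T}
\|Tv\|_{j-1}\lesssim\|\cP v\|_{j-1}+\|v\|_j .
\end{equation}
If $j\ge2$, this follows from \eqref{E:Pcomm} and case $j-2$ applied to $Tv$. If $j=1$, apply \eqref{E:coer} to $Rv$ and use \eqref{E:half} and \eqref{E:Pcomm}:
\[ \|Tv\|\lesssim\|R^2v\|\lesssim\|Rv\|_1\lesssim\|\cP v\|+\|v\|_1 . \]
Next, case $j-1$ applied to $Zv$ gives
\[ \|Zv\|_j\lesssim\|\cP v\|_{j-1}+\|Tv\|_{j-1}+\|v\|_j . \]
A word of length $j+1$ containing a tangential letter can be rearranged to end in that letter, with an error in $\cS_{j-1}T+\cS_j$. The remaining word $\nu^{j+1}$ is the sum of $-\nu^{j-1}\cP$, words of the previous kind, and an element of $\cS_j$. Hence $\|v\|_{j+1}\lesssim\|\cP v\|_{j-1}+\|v\|_j$, and the induction closes. By density, \eqref{E:ap} holds for $v\in H^{j+1}\cap H^1_0$ vanishing near the inner edge.

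\emph{Step 2.} Suppose that $v\in S^j$ and $\cP v\in S^{j-1}$, with $j\ge1$. Multiplying by a cutoff preserves these properties, so we assume $v\in S^1_0(U)$ and that $v$ vanishes near the inner edge. The equation expresses $\nu^{j+1}v$ through $\nu^{j-1}\cP v$ and tangential derivatives of $\nu^iv$ with $i\le j$. So $v_\tau=J_\tau v$ and all its tangential derivatives lie in $H^{j+1}\cap H^1_0$. By \eqref{E:Pcomm}, $\cP v_\tau$ is bounded in $S^{j-1}$. Thus $v_\tau$ is bounded in $S^{j+1}$, and $v\in S^{j+1}$. Moreover $Zv_\tau$ is bounded in $S^1_0$, so $Zv\in S^1_0$. Induction on $j$ proves (a).

\emph{Step 3.} In (b) we know that $v\in S^{k+2}$, and we may cut off as before. Then $\cP v_\tau$ is bounded in $S^{k,1}$. Apply \eqref{E:ap} to $Tv_\tau$, and then to $Zv_\tau$ for a section $Z$ of $V$. Since $T\in\Psi_2$, we obtain
\begin{align*}
\|Tv_\tau\|_{k+1}&\lesssim\|\cP v_\tau\|_{k,1}+\|v_\tau\|_{k+2},\\
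\|Zv_\tau\|_{k+2}&\lesssim\|\cP v_\tau\|_{k,1}+\|Tv_\tau\|_{k+1}+\|v_\tau\|_{k+2}.
\end{align*}
Letting $\tau\to0$ proves (b).
\end{proof}

\begin{lemma}\label{L:basic}
Let $u\in\dom\db\cap\dom\dbs$ have degree $1\le q\le n-1$, and write $\xi u=a+\omega\wedge b$. Then $b$ and $(1-\xi)u$ lie in $S^1_0$, and
\[ \|(1-\xi)u\|_1^2+\|b\|_1^2+\|La\|^2+\|\hd a\|^2+\|\hds a\|^2\lesssim Q(u)+\|u\|^2 . \]
If $q\le n-2$, then also $a\in S^{0,1}$.
\end{lemma}

\begin{proof}
The interior term is handled by Friedrichs' lemma and Theorem~\ref{T:FS}(a). So we replace $u$ by $\xi u$.

The coefficient of $\nu$ in $L$ does not vanish. By \eqref{E:db} and \eqref{E:dbs}, each of $\nu a$ and $\nu b$ is therefore an $L^2$ form plus first order tangential derivatives of $a$ and $b$. As $u\in\dom\dbs$, the equation for $\nu b$ continues to hold across $\dO$ after extension by zero. Hence $J_\tau a\in H^1$ and $J_\tau b\in H^1_0$. By Friedrichs' lemma these approximate $u$ in the graph norm. It thus suffices to prove the estimate for smooth $a$ and $b\in C_c^\infty(U)$.

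For such forms, \eqref{E:perp} shows that the cross term between $a$ and $\omega\wedge b$ in $Q(u)$ is $2\operatorname{Re}\ip{\Psi_1a+\Psi_0La}{gb}$. Moving $\Psi_1$ onto $b$ gives
\[ Q(u)\ge\|\hd a\|^2+\|\hds a\|^2+\|g^{1/2}La\|^2+Q(\omega\wedge b)-C\bigl(\|a\|\|b\|_1+\|La\|\|b\|\bigr). \]
Apply Theorem~\ref{T:FS}(a) to $\omega\wedge b$ and absorb the errors. The last assertion is Theorem~\ref{T:FS}(a) on the leaves.
\end{proof}

\section{Tangential regularity and estimates}

The weighted terms in the norm of $S^{k;2}$ take care of themselves.

\begin{lemma}\label{L:weight}
Let $u\in S^{k+2}_{\rm loc}(\Omega)$, and suppose that $a=u^\top\in S^{k,2}$, $La\in S^{k+1}$ and $u^\perp\in S^{k+2}$. Then $u\in S^{k;2}$.
\end{lemma}

\begin{proof}
The forms $\varrho J_\tau\xi a$ lie in $H^1_0$. By \eqref{E:P'} and Friedrichs' lemma they are bounded in $S^1$. So $\varrho a$ has zero boundary values. The hypotheses give $P'a\in S^k$, and
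\[ P'(\varrho a)=\varrho P'a+\cS_1a,\qquad P'(\varrho^2a)=\varrho^2P'a+\cS_1(\varrho a)+\cS_0a . \]
Proposition~\ref{P:Dir}(a) yields first $\varrho a\in S^{k+1}$ and then $\varrho^2a\in S^{k+2}$.
\end{proof}

The next result reduces regularity to that of finitely many leafwise modes.

\begin{prop}\label{P:reg}
Let $1\le q\le n-2$, and suppose that $B=\hb-z+\Pi$ is injective on every leaf in $\dO$. If $u\in\dom\boxb$, $f=(\boxb-z)u\in S^k$ and $\Pi u^\top\in S^k$, then $u\in S^{k;2}$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:inv}, $B^{-1}\in\cO^{-2}$ on a thin collar. Interior regularity is Theorem~\ref{T:FS}(b). Write $u=a+\omega\wedge b$. By \eqref{E:top},
\begin{equation}\label{E:B}
Ba=f^\top+\Pi a-L^*gLa+\cS_1b .
\end{equation}
We verify the hypotheses of Lemma~\ref{L:weight} by induction on $k$.

Let $k=0$. By Lemma~\ref{L:basic}, $b$ has zero boundary values, $a\in S^{0,1}$ and $La\in L^2$. So $Pb\in L^2$ by \eqref{E:perp}. Hence $b\in S^2$, and $\hd b$ has zero boundary values. Lemma~\ref{L:basic} also applies to $\db u$, which has degree at most $n-1$. It shows that $La-\hd b$ has zero boundary values. Therefore so does $La$, and in particular $La\in S^1$. Now \eqref{E:B} and \eqref{E:map} give $a\in S^{0,2}$.

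Let $k\ge1$, and assume that $b\in S^{k+1}$, $La\in S^k$ and $a\in S^{k-1,2}$. By \eqref{E:La},
\[ P(La)=Lf^\top+zLa+\Psi_2a+\cS_2b\in S^{k-1}, \]
so $La\in S^{k+1}$. The right side of \eqref{E:B} is now in $S^k$, so $a\in S^{k,2}$. Finally \eqref{E:perp} gives $Pb\in S^k$, so $b\in S^{k+2}$.
\end{proof}

In particular, taking $z=-1$ and $\Pi=0$, we see that $\dom\boxb\subset S^{0;2}$ in these degrees. The inclusion is continuous by the closed graph theorem.

The equation alone cannot control the leafwise harmonic part of $u$, since $\Ker\boxb$ may contain rough forms. The following lemma controls that part for forms in the range of $\boxb$.

\begin{lemma}\label{L:harm}
Let $1\le q\le n-2$, let $h^q$ be locally constant near $\Gamma$, and let $\Pi$ be the leafwise harmonic projection. Let $k\ge1$, $v\in\dom\boxb\cap S^{k-1;2}$ and $F=\boxb v$. If $L\Pi F^\top\in S^{k-1}$, then $\Pi F^\top\in S^k$.
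\end{lemma}

\begin{proof}
Since $h^q$ is locally constant, $\Pi$ has the form considered in Lemma~\ref{L:inv}. The leaf form $c=(\db v)^\perp=Lv^\top-\hd v^\perp$ lies in $S^k$, and it has zero boundary values by Lemma~\ref{L:basic}. So $\gamma=\Pi gc$ lies in $S^{k,2}$ and has zero boundary values.

By \eqref{E:db} and \eqref{E:dbs}, $F^\top$ differs from $L^*gc$ by terms in the images of $\hd$ and $\hds$. These are annihilated by $\Pi$. Thus
\[ \Pi F^\top=L^*\gamma+[\Pi,L^*]gc , \]
and the last term is in $S^k$. Applying $L$ gives $LL^*\gamma\in S^{k-1}$. Therefore
\[ P(g^{-1}\gamma)=\hb g^{-1}\gamma+LL^*\gamma\in S^{k-1}. \]
By Proposition~\ref{P:Dir}(a), $\gamma\in S^{k+1}$. Hence $\Pi F^\top\in S^k$.
\end{proof}

\section{The range of $\bar\partial_b$}

We begin with forms that concentrate on a boundary leaf. Let $\zeta_0\in\Gamma$, and choose $\zeta_j\to\zeta_0$ with $r(\zeta_j)>0$. Put $\phi_j=c_j(w-\zeta_j)^{-2}$, normalized to have $L^2$ norm one on the plane region $w(U)$. Then $c_j\to0$. For leaf forms $s,t$ smooth on $\overline U$, it follows that
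\begin{equation}\label{E:peak}
\ip{\phi_js}{\phi_jt}\to(s,t)_{\zeta_0},\qquad \phi_js\rightharpoonup0 .
\end{equation}
Also $|\varrho\,d\phi_j|\lesssim|\phi_j|$ on $U$, and $L$ commutes with $\phi_j$.

Any smooth form $e$ on $X_{\zeta_0}$ extends to a smooth leaf form $\tilde e$ that vanishes near the inner edge of $U$ and satisfies $L\tilde e=O(\varrho^2)$. Indeed, we may extend $e$ to $\dO$ and then prescribe two $\nu$-derivatives.

\begin{prop}\label{P:range}
For $0\le q\le n-2$, the operator $\db\colon L^2_{(p,q)}(\Omega)\to L^2_{(p,q+1)}(\Omega)$ has closed range if and only if $\inf_\Gamma\lambda_q>0$.
\end{prop}

\begin{proof}
Suppose the range is closed, so that $\operatorname{dist}(u,\Ker\db)\le C\|\db u\|$. Let $\zeta_0\in\Gamma$, and let $e$ be a unit eigenform of $\hds\hd$ on $X_{\zeta_0}$ with eigenvalue $\mu>0$. Put $u_j=\phi_j\tilde e$ and $t_j=\hds\hd u_j$. Every $\db$-closed form has $\hd$-closed top component, so $t_j\perp\Ker\db$. Consequently
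\[ |\ip{u_j}{t_j}|\le C\|\db u_j\|\,\|t_j\| . \]
By \eqref{E:peak}, the limit of this inequality is $\mu\le C\mu^{1/2}\mu$. Thus $\lambda_q\ge C^{-2}$ on $\Gamma$.

Conversely, suppose $\inf_\Gamma\lambda_q>0$. By Corollary~\ref{C:jump}, $\lambda_q\ge\delta>0$ on a closed collar. Choose $\chi\ge0$ supported in $(-\delta,\delta)$ with $\chi(0)=1$, and let $B=\hb+\chi(\hb)$. On leaf forms of degree $q+1$, put $K=B^{-1}\hds$ if $q\ge1$, and $K=\hds B^{-1}$ if $q=0$. In both cases Lemma~\ref{L:inv} applies, so $K\in\cO^{-1}$. By the choice of $\chi$ we have $\hd K\hd=\hd$.

If the range were not closed, there would be unit vectors
\[ \beta_j\in\overline{\rng\db}\cap\dom\dbs\qquad\text{with}\qquad\dbs\beta_j\to0 . \]
Every weak limit point lies in $\overline{\rng\db}\cap\Ker\dbs=0$, so $\beta_j\rightharpoonup0$. Write $\beta_j=a_j+\omega\wedge b_j$ on $U$. By Lemma~\ref{L:basic} and compactness, $\beta_j\to0$ in $L^2_{\rm loc}(\Omega)$ and $b_j\to0$ in $L^2(U)$.

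Put $x_j=Ka_j$. Since $\hd K$ is bounded on $L^2$ and $\beta_j$ is a limit of exact forms, $\hd x_j=a_j$. Since $\db\beta_j=0$, we have $La_j=\hd b_j$. Hence
\[ Lx_j=[L,K]a_j+K\hd b_j \]
is bounded in $L^2$. So $\xi x_j\in\dom\db$, with $\db(\xi x_j)=\xi a_j+\omega\wedge L(\xi x_j)$. Pairing with $\beta_j$ gives
\[ \ip{a_j}{\xi a_j}=\ip{\dbs\beta_j}{\xi x_j}-\ip{gb_j}{L(\xi x_j)}\to0 . \]
Thus $\beta_j\to0$ in $L^2(\Omega)$, a contradiction.
\end{proof}

\begin{prop}\label{P:top}
The operator $\db\colon L^2_{(p,n-1)}(\Omega)\to L^2_{(p,n)}(\Omega)$ does not have closed range.
\end{prop}

\begin{proof}
We use two classical facts. First, a smooth strictly pseudoconvex manifold of dimension $2n+1\ge7$ embeds locally as a hypersurface in $\mathbb C^{n+1}$ \cite{K,A,W}. Second, a CR distribution on a strictly pseudoconvex hypersurface is locally the boundary value of a holomorphic function on one side \cite{BER}. In particular it cannot vanish on an open set without vanishing on the whole connected component.

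Integration of wedge products identifies $(p,n)$-forms $u$ conjugate linearly with $(n+1-p,0)$-forms $s$, and turns the formal adjoint of $\db$ into $\db$. If $u\in\Ker\dbs$, then $s$, extended by zero, is $\db$-closed on $M$. In a local embedding its coefficients in the frame $dz^I$ are CR functions. As $s$ vanishes outside $\overline\Omega$, unique continuation gives $s=0$. So $\dbs$ is injective in degree $n$, and closed range would imply $\|s\|\lesssim\|\db s\|$ for $s\in C_c^\infty(\Omega)$.

Embed a neighbourhood of a point $z_0\in\Omega$. The Levi polynomial provides a holomorphic $F$ with $F(z_0)=0$ and $\operatorname{Re}F\ge c|z-z_0|^2$ on $M$ near $z_0$. Let $s=\psi e^{-tF}dz^I$, where $\psi$ is a cutoff equal to $1$ near $z_0$. As $t\to\infty$, the norm $\|\db s\|$ decays exponentially, while $\|s\|\gtrsim t^{-n-1}$. The inequality therefore fails.
\end{proof}

\section{Proofs of the theorems}

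\begin{proof}[Proof of Theorem~\ref{A}]
Parts (a) and (b) follow from Proposition~\ref{P:range} and Corollary~\ref{C:jump}. Part (c) follows from Proposition~\ref{P:top}. By Proposition~\ref{P:jump}, a compact neighbourhood of $\Gamma$ contains only finitely many points of the sets $\Sigma_q$. None of them lies on $\{r=t\}$ when $t\ne0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By the closed graph theorem, it is enough to show that $f\in S^k$ implies $Nf\in S^{k;2}$ and $\cH f\in S^k$. Put $u=Nf$ and $h=\cH f$.

\emph{Degrees $1\le q\le n-2$.} Let $\Pi$ be the leafwise harmonic projection, so that $\hb+\Pi$ is injective. We prove by induction on $k$ that $u$ and $h$ both lie in $S^{k;2}$. For $k=0$ this holds because they lie in $\dom\boxb$.

Let $k\ge1$. By the inductive hypothesis, $u$, $h$ and $Nu$ lie in $S^{k-1;2}$. For $y=f$, $h$ or $u$ we have
\[ L\Pi y^\top=\Pi Ly^\top+[L,\Pi]y^\top\in S^{k-1}. \]
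Lemma~\ref{L:harm} with $v=u$ and $F=f-h$ shows that $\Pi h^\top\in S^k$. Since $\boxb h=0$, Proposition~\ref{P:reg} gives $h\in S^{k;2}$. In particular $\boxb u=f-h\in S^k$. Lemma~\ref{L:harm} with $v=Nu$ and $F=u$ shows that $\Pi u^\top\in S^k$. Proposition~\ref{P:reg} now gives $u\in S^{k;2}$.

\emph{Degree $0$.} We work in degree $1$, where the range of $\boxb$ need not be closed. Choose $\delta>0$ with $\lambda_0\ge\delta$ on a collar. On leaf forms of degree $1$, let $\Pi=\chi(\hb)$, where $\chi\ge0$ is supported in $(-\delta,\delta)$ and $\chi(0)=1$. Then $B=\hb+\Pi$ is injective and $\Pi\hd=0$. So $B=\hd\hds$ on $\hd$-exact forms.

Put $\beta=\db u=\hd u+\omega\wedge Lu$, so that $\dbs\beta=f-h$. We claim that $Lu\in S^{k+1}$ and $\beta\in S^{k+1}_{\rm loc}$. For $k=0$ this is Lemma~\ref{L:basic}. For $k\ge1$ we have $\beta\in\dom\boxb$, $\boxb\beta=\db f\in S^{k-1}$ and $\Pi\beta^\top=0$. The claim then follows from Proposition~\ref{P:reg}.

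By \eqref{E:dbs}, $f-h=\hds\beta^\top+L^*gLu$. Applying $\hd$, which annihilates $h$, gives
\[ \beta^\top=B^{-1}\hd(f-L^*gLu)\in S^{k,1} \]
by \eqref{E:map}. It follows that $f-h\in S^k$, and so $h\in S^k$.

Now put $v=\db Nu$. Then $\dbs v=u$, $v\in\dom\boxb$, $\boxb v=\beta\in S^k$ and $\Pi v^\top=0$. So $v\in S^{k;2}$ by Proposition~\ref{P:reg}. In the interior $v\in S^{k+3}_{\rm loc}$, whence $u\in S^{k+2}_{\rm loc}$. By \eqref{E:perp},
\[ Pv^\perp=Lu+\Psi_1v^\perp+\Psi_1v^\top+\Psi_0Lv^\top\in S^{k,1}. \]
Proposition~\ref{P:Dir}(b) gives $v^\perp\in S^{k+2,1}$. Hence $y=L^*gv^\perp\in S^{k+1,1}\subset S^{k,2}$.

Since $u=\hds v^\top+y$, we have $Bv^\top=\beta^\top-\hd y\in S^{k,1}$. Therefore $v^\top\in S^{k,3}$, and so $u\in S^{k,2}$. We already know that $Lu\in S^{k+1}$, so Lemma~\ref{L:weight} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Call the union $\Lambda$. If $z\notin\Lambda$, the regularity statement is Proposition~\ref{P:reg} with $\Pi=0$. It remains to identify the essential spectrum.

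Let $\hb_{\zeta_0}e=\mu e$, with $\zeta_0\in\Gamma$ and $|e|_{\zeta_0}=1$, and put $u_j=\phi_j\tilde e$. Then $\|u_j\|\to1$ and $u_j\rightharpoonup0$. The smooth forms $u_j$ and $\db u_j$ have vanishing $\perp$ components on $\dO$, so $u_j\in\dom\boxb$. Also $|L^*gLu_j|\lesssim|\varrho\phi_j|$, which tends to zero in $L^2$. By \eqref{E:top}, \eqref{E:perp} and \eqref{E:peak},
\[ (\boxb-\mu)u_j=\omega\wedge\phi_js+o(1) \]
in $L^2$, for a fixed smooth leaf form $s$. By Lemma~\ref{L:basic}, the map $f\mapsto((1+\boxb)^{-1}f)^\perp$ is compact into $L^2(U)$, and hence so is its adjoint. As $\phi_js\rightharpoonup0$, we get $(1+\boxb)^{-1}(\boxb-\mu)u_j\to0$. Weyl's criterion for $(1+\boxb)^{-1}$ shows that $\mu\in\spec_{\rm ess}\boxb$.

Conversely, let $\mu\notin\Lambda$ be real. Then $B=\hb-\mu$ has an inverse in $\cO^{-2}$ on a thin collar. Suppose that $u_j\in\dom\boxb$, $u_j\rightharpoonup0$ and $(\boxb-\mu)u_j\to0$. We must show that $u_j\to0$.

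The sequence is bounded in $S^{0;2}$, so it tends to zero in $S^1_{\rm loc}$. We may therefore replace it by $\xi u_j=a_j+\omega\wedge b_j$. Then $La_j$ is bounded in $S^1_0$, and $b_j$ is bounded in $S^2\cap S^1_0$. By compactness $La_j\to0$ and $b_j\to0$ in $L^2$. Integration by parts gives $\|b_j\|_1^2\lesssim\|b_j\|_2\|b_j\|\to0$. So $Ba_j+L^*gLa_j\to0$ by \eqref{E:top}.

Put $x_j=B^{-1}a_j$. Both $x_j$ and $Lx_j=B^{-1}La_j+[L,B^{-1}]a_j$ are bounded in $L^2$. Hence
\[ \|a_j\|^2=\ip{Ba_j}{x_j}=-\ip{gLa_j}{Lx_j}+o(1)\to0 . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $C$ be a compact Riemann surface of genus $2$ with canonical bundle $K_C$. Let $G_\zeta$, $\zeta\in\Delta$, be a holomorphic family of line bundles of degree $0$ on $C$ that is trivial exactly at $\zeta=0$. On $C^{n-1}\times\Delta$ consider the line bundle $\mathcal L$ given by
\[ \mathcal L_\zeta=(K_C\otimes G_\zeta)^{\boxtimes(n-1)} . \]
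Extend a positively curved metric from $\mathcal L_0$, multiply it by $e^{-c|\zeta|^2}$ with $c$ large, and shrink $\Delta$. Then $\mathcal L$ has positive curvature. The unit circle bundle $M$ of $\mathcal L^{-1}$ is strictly pseudoconvex of dimension $2n+1$. Its projection $w$ to $\Delta$ is a proper CR map, and $dw$ is onto on $HM$. So (A) holds for every $w^{-1}(D)$.

Fourier expansion along the circles identifies the complex of $X_\zeta$ with the sum of the Dolbeault complexes of $\mathcal L_\zeta^m$, $m\in\mathbb Z$. We compute by the K\"unneth formula. For $m\ge2$ there is cohomology only in degree $0$, and for $m<0$ only in degree $n-1$. For $m=0$ the cohomology in degree $q$ has dimension $\binom{n-1}{q}2^q$. For $m=1$, the dimensions of $H^0$ and $H^1$ of $K_C\otimes G_\zeta$ are $(2,1)$ at $\zeta=0$ and $(1,0)$ elsewhere. Thus, for $1\le q\le n-2$,
\[ h^q(\zeta)=\binom{n-1}{q}2^q\quad(\zeta\ne0),\qquad h^q(0)=\binom{n-1}{q}\bigl(2^q+2^{n-1-q}\bigr). \]
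Moreover $\dim H^0(\mathcal L_\zeta)$ falls from $2^{n-1}$ to $1$ as $\zeta$ leaves $0$. Continuity of eigenvalues in the mode $m=1$ then gives $\lambda_0(\zeta)\to0$ as $\zeta\to0$. This conclusion does not depend on the contact form, since different choices give equivalent norms.

If $0\in\partial D$, Theorem~\ref{A} shows that the range is not closed in any degree. If $0\notin\partial D$ and $1\le q\le n-2$, the range is closed by Theorem~\ref{A}, and $\boxb$ is not Fredholm by Theorem~\ref{C}. Its kernel is therefore infinite dimensional.
\end{proof}

\begin{rem}\label{R}
In these examples $\eta$ can be rescaled so that $g=1$. The case $0\in\partial D$ thus shows that the closed range hypothesis cannot be removed from the main theorem of \cite{H2}, even under (A2).

The case $0\notin\partial D$ explains why we have not followed the proof given there. Section~8 of the arXiv version of \cite{H2} states the a priori estimate $\|u\|_{k;2}\lesssim\|\boxb u\|_k+\|u\|$ for all smooth $u\in\dom\boxb$. By Theorem~\ref{B}, smooth forms are dense in $\Ker\boxb$. Since $S^1\subset L^2$ is compact, that estimate cannot hold for $k\ge1$ when the kernel is infinite dimensional. Orthogonality to the kernel has to enter the regularity argument, as it does here through Lemma~\ref{L:harm}. The statement of the main theorem of \cite{H2} is nevertheless correct, being contained in Theorems \ref{A} and \ref{B}.
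\end{rem}

\begin{thebibliography}{99}

\bibitem{A} T. Akahori, \emph{A new approach to the local embedding theorem of CR-structures for $n\ge4$}, Mem. Amer. Math. Soc. \textbf{67} (1987), no. 366.

\bibitem{BER} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, \emph{Real Submanifolds in Complex Space and Their Mappings}, Princeton Univ. Press, 1999.

\bibitem{Bg} F. Berger, \emph{Essential spectra of tensor product Hilbert complexes, and the $\bar\partial$-Neumann problem on product manifolds}, arXiv:1508.01749.

\bibitem{B} B. Berndtsson, \emph{Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. \textbf{169} (2009), 531--560.

\bibitem{C} D. Chakrabarti, \emph{Spectrum of the complex Laplacian on product domains}, arXiv:0911.3451.

\bibitem{CS} S.-C. Chen and M.-C. Shaw, \emph{Partial Differential Equations in Several Complex Variables}, AMS/IP Stud. Adv. Math. 19, 2001.

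\bibitem{D} R. Diaz, \emph{Boundary regularity of a canonical solution of the $\bar\partial_b$ problem}, Duke Math. J. \textbf{64} (1991), 149--193.

\bibitem{FS} G. B. Folland and E. M. Stein, \emph{Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group}, Comm. Pure Appl. Math. \textbf{27} (1974), 429--522.

\bibitem{H1} R. K. Hladky, \emph{Boundary regularity for the $\bar\partial_b$-Neumann problem, Parts 1 and 2}, arXiv:math/0412308 and math/0412309.

\bibitem{H2} R. K. Hladky, \emph{The $\bar\partial_b$-Neumann problem on noncharacteristic domains}, Pacific J. Math. \textbf{242} (2009), no. 1; arXiv:0803.0336.

\bibitem{HLY} X. Huang, H.-S. Luk and S. S.-T. Yau, \emph{On a CR family of compact strongly pseudoconvex CR manifolds}, J. Differential Geom. \textbf{72} (2006), 353--379.

\bibitem{J} D. Jerison, \emph{The Dirichlet problem for the Kohn Laplacian on the Heisenberg group, I}, J. Funct. Anal. \textbf{43} (1981), 97--142.

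\bibitem{KN} J. J. Kohn and L. Nirenberg, \emph{Non-coercive boundary value problems}, Comm. Pure Appl. Math. \textbf{18} (1965), 443--492.

\bibitem{K} M. Kuranishi, \emph{Strongly pseudoconvex CR structures over small balls, I--III}, Ann. of Math. \textbf{115} and \textbf{116} (1982).

\bibitem{S} M.-C. Shaw, \emph{$L^2$ existence theorems for the $\bar\partial_b$-Neumann problem on strongly pseudoconvex CR manifolds}, J. Geom. Anal. \textbf{1} (1991), 139--163.

\bibitem{St} B. Street, \emph{A priori estimates for maximally subelliptic quadratic forms}, arXiv:2602.02441.

\bibitem{W} S. M. Webster, \emph{On the proof of Kuranishi's embedding theorem}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{6} (1989), 183--207.

\end{thebibliography}

\end{document}
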